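\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\calT}{\mathcal T}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Crystals of abelian type and the generation of integral motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. The Tate conjecture predicts that motives over $\Fpbar$ with rational coefficients are generated by abelian varieties. We show that the integral analogue fails for every $p$, already for crystalline cohomology modulo torsion, and that it still fails after adjoining all varieties of dimension at most any given bound. We determine the pairs of Hodge and Newton polygons for which some, respectively every, $F$-crystal splits off the cohomology of abelian varieties. We also construct, for every $p$, a surface whose $H^2$ does not split off in this way.
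\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W$ be its ring of Witt vectors. For a smooth projective variety $X$ over $k$, we write $H^i(X)$ for the $F$-crystal $H^i_{\crys}(X/W)$ modulo torsion. A question going back to Grothendieck asks how much of the cohomology of arbitrary varieties is accounted for by curves and abelian varieties. We study its integral $p$-adic form. Call an $F$-crystal \emph{of abelian type} if it is a direct summand of a finite sum of Tate twists $H^i(A)(m)$, where the $A$ are abelian varieties. Is $H^i(X)$ always of abelian type? If not, is it enough to add the varieties of some bounded dimension?

Serre \cite{GS} showed that a surface need not be dominated by a product of curves. Van Dobben de Bruyn \cite{vDdB} found surfaces over $\Fpbar$ that are not dominated by any liftable variety. These obstructions are geometric, and do not constrain the individual cohomology groups. Cohomological obstructions were given by Deligne \cite[Section 7]{De} and Schoen \cite{Schoen}. They come from large Mumford--Tate or monodromy groups, and so are not available over $\Fpbar$.

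In fact, over $\Fpbar$ the rational form of the question is expected to have a positive answer: the Tate conjecture implies that all motives are generated by abelian varieties, see Milne \cite{Milne}. For isocrystals the corresponding statement holds unconditionally, by the Dieudonn\'e--Manin classification \cite{Manin} and Honda--Tate theory \cite{Tate}. Milne and Ramachandran \cite{MR} refined motives over finite fields to integral motives, whose structure at $p$ is a crystalline lattice. Integral questions about direct summands of products of Jacobians have been studied through algebraic cycles, see for example Scavia and Suzuki \cite{SS}. We are not aware of earlier work deciding the two questions above. Since we discard torsion, the torsion-freeness of the cohomology of abelian varieties gives no obstruction.

We answer both questions in the negative. The \emph{width} of an $F$-crystal is the difference between its largest and smallest Hodge slopes. For $d\ge1$, let $\calT_d$ be the smallest class of crystals which contains the cohomology of all abelian varieties and all crystals of width at most $d$, and which is closed under direct sums, tensor products and direct summands. Then $\calT_1$ consists of the crystals of abelian type. The class $\calT_d$ contains $H^i(Y)$ whenever $i\le d$, or $Y$ is a product of abelian varieties and of varieties of dimension at most $d$.

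\begin{introtheorem}\label{thm:A}
For every $p$ and every $n\ge2$, there is a smooth projective variety $X$ over $k$ such that $H^n(X)\notin\calT_{n-1}$. One can take $X$ to be the quotient of an abelian variety by a free action of a finite abelian $p$-group. Alternatively, one can take $X$ of dimension $n+1$.
\end{introtheorem}

The index $n-1$ is optimal, as $H^n(X)$ always lies in $\calT_n$. For the first choice of $X$, the rational Chow motive of $X$ is a direct summand of that of an abelian variety.

\begin{introtheorem}\label{thm:B}
There is no $d$ such that the category of Chow motives over $\Fpbar$ with coefficients in $\Z$, or in $\Z_p$, is generated under sums, tensor products, Tate twists and summands by abelian varieties and varieties of dimension at most $d$.
\end{introtheorem}

Next we ask which crystals are of abelian type. Let $\mu$ be a multiset of $r$ integers. Let $\nu$ be the multiset of Newton slopes of an isocrystal of rank $r$, in which $\lambda$ has multiplicity $m_\lambda$. By Mazur \cite{Mazur} and Kottwitz--Rapoport \cite{KR}, a crystal with Hodge slopes $\mu$ and Newton slopes $\nu$ exists if and only if the Newton polygon lies on or above the Hodge polygon and has the same endpoints. We then call $(\mu,\nu)$ \emph{admissible}.

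We say that $\mu$ \emph{splits along} $\nu$ if $\mu$ is a disjoint union of blocks $\mu_\lambda$, indexed by the distinct slopes in $\nu$, where $\mu_\lambda$ has $m_\lambda$ elements and mean $\lambda$. Let $\nu^\natural$ be the multiset obtained in this way when each $\mu_\lambda$ has all its entries in $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$.

\begin{introtheorem}\label{thm:C}
Let $(\mu,\nu)$ be admissible, and consider the crystals with Hodge slopes $\mu$ and Newton slopes $\nu$.
\begin{enumerate}
\item At least one of them is of abelian type if and only if $\mu$ splits along $\nu$.
\item All of them are of abelian type if and only if $\mu=\nu^\natural$.
\end{enumerate}
\end{introtheorem}

For $n=2$, Theorem~\ref{thm:A} gives threefolds. A separate construction reaches the smallest possible dimension.

\begin{introtheorem}\label{thm:D}
For every $p$, there is a smooth surface $X$ in a supersingular abelian threefold over $k$ such that $X$ has a finite cover by a product of two curves, but $H^2(X)$ is not of abelian type.
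\end{introtheorem}

For $n\ge 3$ we do not know whether Theorem~\ref{thm:A} holds with $\dim X=n$ for all $p$. Our results have no bearing on the conjecture with rational coefficients.

The proofs compare the lattices $F^jM$ in the isocrystal of $M$, viewed as vertices of a Bruhat--Tits building as in Cornut--Nicole \cite{CN}. If $M$ is a Dieudonn\'e module, then $M$ and $FM$ lie in one simplex. Hence $M,FM,F^jM,F^{j+1}M$ have a common adapted basis, and this property passes to exterior powers and direct summands. It fails as soon as these lattices cut out three distinct lines in a plane over $k$. To treat $\calT_d$ for $d>1$, we introduce a quantitative version, which measures modulo $p^2$ how far three lattices are from having a common basis.

To produce the three lines, we describe a lattice lying between two rational lattices by a $k$-subspace of a vector space over a finite field, and let Frobenius move this subspace. This description is due to Ogus \cite{Ogus} and Moret-Bailly \cite{MB}; see also \cite[Section 5]{KY}. The quotients in Theorem~\ref{thm:A} are of the kind introduced by Igusa \cite{Igusa}.

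Section~\ref{sec:lattices} contains the linear algebra of lattice configurations. In Section~\ref{sec:abelian} we deduce necessary conditions for a crystal to lie in $\calT_d$. Section~\ref{sec:polygons} proves Theorem~\ref{thm:C} and classifies the crystals of abelian type of rank two. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:AB}, and Theorem~\ref{thm:D} in Section~\ref{sec:surfaces}.

\section{Configurations of lattices}\label{sec:lattices}

Put $K=W[1/p]$ and let $\sigma$ be its Frobenius automorphism. All vector spaces are finite-dimensional, and lattices have full rank.

\subsection{Diagonal configurations}\

\begin{definition}
A \emph{configuration} is a $K$-vector space $N$ with an indexed family of $W$-submodules, at least one of which is a lattice. It is \emph{diagonal} if there is a decomposition $N=\bigoplus_sN_s$ into lines such that $L=\bigoplus_s(L\cap N_s)$ for every member $L$ of the family.
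\end{definition}

A morphism of configurations with the same index set is a $K$-linear map sending each member into the corresponding member.

\begin{lemma}\label{lem:diag}\
\begin{enumerate}
\item Direct sums and non-zero direct summands of diagonal configurations are diagonal.
\item Let $pL\subseteq L_1\subseteq L$ and $pL'\subseteq L_1'\subseteq L'$ be lattices in $N$, and let $N_\bullet$ be a flag of subspaces. Then $(L,L_1,L',L_1')$ and $(L,L_1,N_\bullet)$ are diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertion on sums is clear. A configuration of dimension one has endomorphism ring $W$, which is local. Idempotent endomorphisms of configurations split. By the Krull--Schmidt theorem \cite[Section 4]{Krause}, a summand of a sum of one-dimensional configurations is again such a sum.

(2) Refine each pair to a complete periodic lattice chain, and $N_\bullet$ to a complete flag. Let $I$, $B$ and $\mathcal N$ be the standard Iwahori subgroup, the standard Borel subgroup and the group of monomial matrices in $\GL_r(K)$. The two assertions are then the Bruhat and Iwasawa decompositions $\GL_r(K)=I\mathcal NI=I\mathcal NB$; see \cite{BT}.
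\end{proof}

We call a module \emph{derived} from a configuration if it is obtained from its members by finitely many sums, intersections and multiplications by integral powers of $p$.

\begin{lemma}\label{lem:lines}
Let $pP\subseteq P'\subseteq P$ be lattices derived from a diagonal configuration. Then distinct lines in $P/P'$ whose preimages in $P$ are derived modules are linearly independent.
\end{lemma}

\begin{proof}
Every derived module is the direct sum of its intersections with the $N_s$. Thus $P/P'$ is the direct sum of the spaces $(P\cap N_s)/(P'\cap N_s)$, which have dimension at most one. Each line in question is one of these summands.
\end{proof}

\subsection{A condition modulo $p^2$}\

Let $(L',L,L'')$ be a triple of lattices in $N$. For $a,b\in\Z$, let $A^a$ and $B^b$ be the images of $L\cap p^aL'$ and $L\cap p^bL''$ in $L/pL$. These form two decreasing filtrations of $L/pL$.

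Fix $d\ge1$. A vector $v\in A^a\cap B^b$ has lifts $x\in L\cap p^aL'$ and $y\in L\cap p^bL''$. Two choices of $x$ differ by an element of $p(L\cap p^{a-1}L')$, and similarly for $y$. We therefore obtain a well-defined $k$-linear map
\[
\theta_{a,b}:A^a\cap B^b\longrightarrow (L/pL)/(A^{a-1}+B^{b-d}),\qquad v\longmapsto \frac{x-y}{p}.
\]

\begin{definition}
The triple \emph{satisfies $(P_d)$} if $\theta_{a,b}=0$ for all $a,b$.
\end{definition}

Multiplying $L'$ or $L''$ by a power of $p$ only shifts the indices, so it does not affect $(P_d)$.

\begin{proposition}\label{prop:Pd}\
\begin{enumerate}
\item A direct sum of triples satisfies $(P_d)$ if and only if each summand does.
\item If $p^dL\subseteq p^mL''\subseteq L$ for some $m$, then $(P_d)$ holds.
\item Diagonal triples satisfy $(P_d)$.
\item If two triples satisfy $(P_d)$, then so does their tensor product.
\end{enumerate}
\end{proposition}

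\begin{proof}
(1) The filtrations and the maps $\theta_{a,b}$ commute with direct sums.

(2) We may assume $m=0$. If $b\ge1$, then $B^b=0$, so the source of $\theta_{a,b}$ vanishes. If $b\le0$, then $B^{b-d}=L/pL$, so the target vanishes.

(3) By (1) we may assume $\dim N=1$, and then (2) applies.

(4) Choose a basis $e_s$ of $L$ such that the $p^{-m_s}e_s$ form a basis of $L'$. Then $A^a$ is spanned by the $e_s$ with $m_s\ge a$. It follows that the filtration $A^\bullet$ of a tensor product is the tensor product filtration. The same holds for $B^\bullet$.

Two filtrations of a vector space have a common adapted basis. Applying this to each factor, we see that $A^a\cap B^b$ is spanned by vectors $v_1\otimes v_2$ with $v_i\in A^{a_i}\cap B^{b_i}$, where $a_1+a_2=a$ and $b_1+b_2=b$. Choose lifts $x_i,y_i$ of $v_i$ as above. Then
\[
\frac{x_1\otimes x_2-y_1\otimes y_2}{p}=\frac{x_1-y_1}{p}\otimes x_2+y_1\otimes\frac{x_2-y_2}{p}.
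\]
Modulo $p$, the first term lies in $(A^{a_1-1}+B^{b_1-d})\otimes v_2\subseteq A^{a-1}+B^{b-d}$. The second term is treated in the same way.
\end{proof}

\begin{example}\label{ex:Tn}
For $n\ge2$, let $T_n$ be the triple in $K^2$ given by
\[
L'=W(1,p)+W(0,p^2),\qquad L=W^2,\qquad L''=W\oplus p^nW.
\]
Take $a=b=0$, $x=(1,p)$ and $y=(1,0)$. Then $(x-y)/p=(0,1)$, whereas $A^{-1}$ and $B^{1-n}$ both equal the line spanned by $(1,0)$. Hence $T_n$ does not satisfy $(P_{n-1})$.
\end{example}

\section{Crystals of abelian type}\label{sec:abelian}

\subsection{Basic properties}\

By a \emph{crystal} we mean a finite free $W$-module $M$ with a $\sigma$-linear bijection $F$ of $M_K$. We do not require $FM\subseteq M$, so that duals and the Tate twists $M(m)=(M,p^{-m}F)$ are defined. The \emph{Hodge slopes} of $M$ are the integers $a_s$ such that $FM$ has basis $p^{a_s}e_s$ for some basis $e_s$ of $M$. Their sum equals the sum of the Newton slopes. A \emph{Dieudonn\'e module} is a crystal with Hodge slopes in $\{0,1\}$.

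For a smooth projective variety $Y$, the Hodge slopes of $H^i(Y)$ lie between $0$ and $\min(i,\dim Y)$; this follows from \cite[Theorem 8.20]{BO}. Together with the K\"unneth formula, this gives the examples of members of $\calT_d$ listed in the introduction. For an abelian variety $A$ of dimension $g$, we have $H^i(A)=\bigwedge^iH^1(A)$ and $H^i(A)^\vee\simeq H^{2g-i}(A)(g)$. Duality preserves the width, and crystals of rank one have width zero. So $\calT_d$ is closed under duals and Tate twists.

\begin{definition}
For $\mathbf a=(a_0,\dots,a_{r-1})\in\Z^r$, the \emph{cyclic crystal} $C(\mathbf a)$ has basis $e_i$, for $i\in\Z/r\Z$, with $Fe_i=p^{a_i}e_{i+1}$.
\end{definition}

It has Hodge slopes $a_i$, and it is isoclinic of slope $\frac1r\sum a_i$.

\begin{lemma}\label{lem:cyclic}
The crystals of abelian type are exactly the members of $\calT_1$. They include all cyclic crystals.
\end{lemma}

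\begin{proof}
By the K\"unneth formula, the crystals of abelian type are closed under tensor products. If $D$ is a Dieudonn\'e module, then $D\oplus D^\vee(-1)$ has a symmetric Newton polygon. Every symmetric Newton polygon comes from an abelian variety \cite{Tate}, so this module is isogenous to some $H^1(A)$. By Dieudonn\'e theory, it is isomorphic to $H^1(A')$ for some $A'$ isogenous to $A$. Hence every crystal of width at most one is of abelian type, which proves the first assertion.

The vectors $e_i\otimes e_i$ span a direct summand of $C(\mathbf a)\otimes C(\mathbf b)$ isomorphic to $C(\mathbf a+\mathbf b)$. After adding a constant, every element of $\Z^r$ is a sum of elements of $\{0,1\}^r$. This proves the second assertion.
\end{proof}

\subsection{Necessary conditions}\

For $N=M_K$, let $N_{\ge\lambda}$ and $N_{>\lambda}$ be the sums of the isoclinic components of slope $\ge\lambda$ and $>\lambda$, respectively.

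\begin{proposition}\label{prop:necessary}
Let $M$ be a crystal.
\begin{enumerate}
\item If $M$ is of abelian type, then $(M,FM,F^jM,F^{j+1}M)$ is diagonal for every $j\in\Z$.
\item If $M$ is of abelian type, then $(M,FM,(N_{\ge\lambda})_{\lambda\in\Q})$ is diagonal.
\item If $M\in\calT_d$, then $(F^{-1}M,M,FM)$ satisfies $(P_d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a Dieudonn\'e module $D$, assertions (1) and (2) follow from Lemma~\ref{lem:diag}(2). We have $F^j(\bigwedge^iD)=\bigwedge^i(F^jD)$, and the slope filtration of $\bigwedge^iD_K$ is induced by that of $D_K$. So the exterior products of the vectors in an adapted basis form an adapted basis. This proves (1) and (2) for $H^i(A)(m)$, and Lemma~\ref{lem:diag}(1) gives the general case.

Assertion (3) holds for $H^i(A)$ by (1) with $j=-1$ and Proposition~\ref{prop:Pd}(3). It holds for crystals of width at most $d$ by Proposition~\ref{prop:Pd}(2). The remaining parts of that proposition extend it to $\calT_d$.
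\end{proof}

\section{Hodge and Newton polygons}\label{sec:polygons}

\subsection{A pencil of isoclinic crystals}\

Let $r\ge2$ and $\mathbf a\in\Z^r$. Assume that $a_0=c\ge2$ and $a_{r-1}=0$, and that $a_1\le c-2$ if $r\ge3$. For $t\in k$ with Teichm\"uller lift $[t]$, let $M_t\subseteq C(\mathbf a)_K$ be the lattice with basis
\[
e_0,\qquad e_1':=e_1+p^{-1}[t]e_0,\qquad e_2,\dots,e_{r-1}.
\]

\begin{proposition}\label{prop:pencil}
If $t\notin\F_{p^r}$, then $M_t$ has Hodge slopes $a_0,\dots,a_{r-1}$ and is not of abelian type.
\end{proposition}

\begin{proof}
Suppose first that $r\ge3$. Then $FM_t$ has basis
\begin{equation}\label{eq:FM}
e_0,\qquad p^ce_1,\qquad p^{a_1}\big(e_2+p^{c-1-a_1}[t^p]e_1\big),\qquad p^{a_i}e_{i+1}\quad(2\le i\le r-2).
\end{equation}
As $p^{c-1}(e_1'-e_1)\in We_0$, we may replace $e_1$ by $e_1'$ in this list. This exhibits the Hodge slopes. If $r=2$, then $FM_t$ has basis
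\begin{equation}\label{eq:FM2}
p^ce_1,\qquad e_0+p^{c-1}[t^p]e_1=(1-p^{c-2}[t^{p+1}])e_0+p^{c-1}[t^p]e_1'.
\end{equation}
Here $t^{p+1}\ne1$, because $t\notin\F_{p^2}$. So $FM_t$ lies in $M_t$ but not in $pM_t$, and the Hodge slopes are $0$ and $c$.

Put $t'=t^{p^r}\ne t$. The operator $p^{-\sum a_i}F^r$ fixes every $e_i$, so it maps $M_t$ onto $M_{t'}$. We have
\[
P:=M_t+M_{t'}=\langle p^{-1}e_0,e_1,e_2,\dots\rangle_W,\qquad
P':=M_t\cap M_{t'}=\langle e_0,pe_1,e_2,\dots\rangle_W.
\]
In the basis $p^{-1}e_0,e_1$ of the plane $P/P'$, the images of $M_t$ and $M_{t'}$ are the lines spanned by $(t,1)$ and $(t',1)$.

Now consider the image of $P\cap p^{-1}FM_t$. If $r\ge3$, then \eqref{eq:FM} and the inequality $c-1-a_1\ge1$ show that every element of this intersection has $e_1$-coefficient in $pW$. The intersection contains $p^{-1}e_0$, so its image is the line spanned by $(1,0)$. If $r=2$, then by \eqref{eq:FM2} the image is spanned by $(1,0)$ when $c>2$, and by $(1,t^p)$ when $c=2$. In the last case it differs from the first two lines, as $t^{p+1}\ne1$ and $t^{p^2+p}\ne1$.

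In every case we have found three distinct lines in a plane. By Lemma~\ref{lem:lines}, the triple $(M_t,FM_t,F^rM_t)$ is not diagonal. We conclude by Proposition~\ref{prop:necessary}(1).
\end{proof}

\begin{corollary}\label{cor:isoclinic}
Let $\mu$ be a finite multiset of integers with $\max\mu-\min\mu\ge2$. Then some isoclinic crystal with Hodge slopes $\mu$ is not of abelian type.
\end{corollary}

\begin{proof}
After a twist, $\min\mu=0$ and $\max\mu=c\ge2$. If $\mu$ has two elements, or has at least two entries $\le c-2$, then Proposition~\ref{prop:pencil} applies to a suitable ordering of $\mu$. If $\mu$ has at least two entries $\ge2$, we apply the proposition to $c-\mu$ and take $M_t^\vee(-c)$.

In the remaining case, $\mu$ has $r\ge3$ elements. Apart from one $0$ and one $c$, every entry is at least $c-1$ and at most $1$. So $\mu=\{0,1,\dots,1,2\}$, and we take $M_t\oplus W(-1)^{r-2}$ with $\mathbf a=(2,0)$.
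\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) If $\mu$ splits along $\nu$, then $\bigoplus_\lambda C(\mu_\lambda)$ has the required slopes, for any ordering of the blocks. It is of abelian type by Lemma~\ref{lem:cyclic}.

Conversely, let $M$ be of abelian type. By Proposition~\ref{prop:necessary}(2), there is a basis $e_s$ of $M$, adapted to the slope filtration, such that the $p^{a_s}e_s$ form a basis of $FM$. Let $\mu_\lambda$ consist of the $a_s$ with $e_s\in N_{\ge\lambda}\setminus N_{>\lambda}$. Since $F$ preserves the filtration, these are the Hodge slopes of $(M\cap N_{\ge\lambda})/(M\cap N_{>\lambda})$. This crystal is isoclinic of slope $\lambda$ and has rank $m_\lambda$. Hence $\mu_\lambda$ has $m_\lambda$ elements and mean $\lambda$.

(2) Suppose that $\mu\ne\nu^\natural$. If $\mu$ does not split along $\nu$, then crystals with these slopes exist, and by (1) none is of abelian type. If $\mu$ splits, then some block $\mu_\lambda$ has $\max\mu_\lambda-\min\mu_\lambda\ge2$. In $\bigoplus_\lambda C(\mu_\lambda)$, replace the corresponding summand by the crystal of Corollary~\ref{cor:isoclinic}. The result has slopes $(\mu,\nu)$ and is not of abelian type.

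Now let $M$ have slopes $(\nu^\natural,\nu)$, and let $m\in\Z$. The blocks $\mu_\lambda$ with $\lambda<m$ have entries $\le m$, and the other blocks have entries $\ge m$. Hence the two polygons meet at the abscissa $\sum_{\lambda<m}m_\lambda$, where the Newton polygon has a break point or an endpoint. By Katz's theorem \cite[Theorem 1.6.1]{Katz}, a break point of the Newton polygon lying on the Hodge polygon splits $M$ into two summands, whose polygons are the parts on either side of that point. Applying this for all $m$, we write $M$ as a sum of crystals of width at most one. So $M$ is of abelian type.
\end{proof}

\subsection{Crystals of rank two}\

\begin{corollary}\label{cor:ranktwo}
A crystal with Hodge slopes $\{0,c\}$, where $c\ge1$, is of abelian type if and only if it is isomorphic to $W\oplus W(-c)$ or to $C(0,c)$.
\end{corollary}

\begin{proof}
Both crystals are of abelian type. Conversely, let $M$ be of abelian type. If its Newton slopes are distinct, then they equal $0$ and $c$ by Theorem~\ref{thm:C}(1), and $M$ splits by Katz's theorem.

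Suppose that $M$ is isoclinic. The lattices $F^jM$ define vertices $x_j$ of the tree of $\GL_2(K)$, and consecutive ones are at distance $c$. By Proposition~\ref{prop:necessary}(1), the vertices $x_0,x_1,x_2$ lie on a line. If $x_2\ne x_0$, then each $x_j$ lies between $x_{j-1}$ and $x_{j+1}$, and the sequence is unbounded. This is impossible, since $p^{-c}F^2$ has slope zero and so stabilises a lattice.

Thus $p^{-c}F^2$ stabilises $M$, and $M$ has a basis of vectors fixed by it. One of them, say $e$, satisfies $Fe\notin pM$. As $F^2e=p^ce\in pM$, the vectors $e$ and $Fe$ are independent modulo $p$. Hence $M\simeq C(0,c)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

\subsection{Invariants in tensor products}\

\begin{proposition}\label{prop:quotient}
Let a finite group $G$ act on abelian varieties $A_1,\dots,A_n$ by group automorphisms, and let it act freely on a connected smooth projective variety $Y$. Put $Z=A_1\times\dots\times A_n\times Y$ and $X=Z/G$. Then $\big(H^1(A_1)\otimes\dots\otimes H^1(A_n)\big)^G$ is a direct summand of $H^n(X)$.
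\end{proposition}

\begin{proof}
Let $\varepsilon_i:Z\to Z$ replace the coordinate in $A_i$ by $0$. These are commuting $G$-equivariant idempotents, so they descend to $X$. The operator $\varepsilon=\prod_i(1-\varepsilon_i^*)$ is therefore an idempotent on the Hochschild--Serre spectral sequence
\[
H^s\big(G,H^t_{\crys}(Z/W)\big)\Longrightarrow H^{s+t}_{\crys}(X/W)
\]
of the \'etale cover $Z\to X$, and it commutes with $F$.

By the K\"unneth formula, $\varepsilon H^t_{\crys}(Z/W)$ vanishes for $t<n$ and equals $\bigotimes_iH^1(A_i)$ for $t=n$. Hence $\varepsilon H^n_{\crys}(X/W)\simeq(\bigotimes_iH^1(A_i))^G$. This summand is torsion-free, so it is also a summand of $H^n(X)$.
\end{proof}

\subsection{Supersingular Dieudonn\'e modules with a group action}\

Fix $n\ge2$ and a power $q>2$ of $p$. Let $\zeta$ be a primitive $q$-th root of unity, and put $O=\Z[\zeta]$ and $\pi=1-\zeta$. Then $pO=\pi^eO$, where $e=[\Q(\zeta):\Q]\ge2$. Consider the rings and groups
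\begin{gather*}
S=O\times O,\qquad R=\{(x,y)\in S:x\equiv y\bmod\pi\},\qquad \Gamma=\langle\zeta\rangle\times\langle\zeta\rangle\subseteq R^\times,\\
G=\{(\gamma_1,\dots,\gamma_n)\in\Gamma^n:\gamma_1\cdots\gamma_n=1\}\simeq(\Z/q\Z)^{2n-2}.
\end{gather*}
Set $c_1=\pi$, $c_2=p/\pi$, and $c_i=1$ for $3\le i\le n$. Then $\prod_ic_i=p$. Moreover $p/c_i\in\pi O$, which gives $pS\subseteq(1,c_i)R\subseteq S$. For each $i$, define $R$-submodules of $S_\Q$ by
\[
\Lambda_{i,0}=(1,p)S,\qquad \Lambda_{i,1}=S,\qquad \Lambda_{i,2}=p^{-1}(1,c_i)R,\qquad \Lambda_{i,3}=p^{-1}S.
\]
With $\Lambda_{i,4}=p^{-2}\Lambda_{i,0}$, they satisfy
\begin{equation}\label{eq:chain}
p\Lambda_{i,j+1}\subseteq\Lambda_{i,j}\subseteq\Lambda_{i,j+1}\qquad(0\le j\le3).
\end{equation}
Let $N=C(0,0,0,2)_K$, so that $Fe_j=e_{j+1}$ for $j\le2$ and $Fe_3=p^2e_0$. By \eqref{eq:chain}, the lattice
\[
D_i=\bigoplus_{j=0}^3\Lambda_{i,j}\otimes_\Z We_j\subseteq S_\Q\otimes_\Q N
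\]
is a Dieudonn\'e module with an action of $\Gamma$. We let $G$ act on $D_i$ through its $i$-th coordinate.

\begin{proposition}\label{prop:Q}
Let $Q$ be the module of $G$-coinvariants of $D_1\otimes\dots\otimes D_n$, modulo torsion. Then $Q\notin\calT_{n-1}$.
\end{proposition}

\begin{proof}
The group $\Gamma$ spans $S_\Q$ over $\Q$. The $G$-coinvariants of $S_\Q^{\otimes n}$ are the $n$-fold tensor product over $\Q[\Gamma]$, and hence over $S_\Q$. So multiplication identifies them with $S_\Q$. The crystal $Q$ is the image of $\bigotimes_iD_i$ in $S_\Q\otimes N^{\otimes n}$, namely
\[
Q=\bigoplus_{j_1,\dots,j_n}\big(\Lambda_{1,j_1}\cdots\Lambda_{n,j_n}\big)\otimes W(e_{j_1}\otimes\dots\otimes e_{j_n}).
\]
The triple $(F^{-1}Q,Q,FQ)$ decomposes according to $(j_1,\dots,j_n)$. Its component of index $(1,\dots,1)$ is the base change to $W$ of
\begin{equation}\label{eq:triple}
\Big(\prod_i\Lambda_{i,2},\ \prod_i\Lambda_{i,1},\ \prod_i\Lambda_{i,0}\Big)=\big(p^{-n}(1,p)R,\ S,\ (1,p^n)S\big).
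\end{equation}

Write $O=\Z\oplus O'$, where $O'=\bigoplus_{j=1}^{e-1}\Z\pi^j$. Then $\pi O=p\Z\oplus O'$, and so
\[
S=\Z^2\oplus(O')^2,\qquad R=\big(\Z(1,1)+\Z(0,p)\big)\oplus(O')^2.
\]
Multiplication by $(1,p)$ respects this decomposition. Thus, after multiplying its first lattice by $p^n$, the triple \eqref{eq:triple} has $T_n$ as a direct summand over $W$. By Example~\ref{ex:Tn} and Proposition~\ref{prop:Pd}(1), the triple $(F^{-1}Q,Q,FQ)$ does not satisfy $(P_{n-1})$. Now apply Proposition~\ref{prop:necessary}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $E$ be a supersingular elliptic curve over $k$. The isocrystal $N$ has rank four and slope $1/2$, so $N\simeq H^1(E^2)_K$. The abelian variety $B=E^2\otimes_\Z\Hom(S,\Z)$ carries an action of $\Gamma$, and $H^1(B)_K\simeq S_\Q\otimes N$ equivariantly.

For large $m$, the lattice $p^mD_i$ is a $\Gamma$-stable Dieudonn\'e submodule of $H^1(B)$. It corresponds to a quotient $B_i$ of $B$ by a $\Gamma$-stable finite subgroup scheme. Let $A_i$ be the dual of $B_i$, on which $\gamma\in\Gamma$ acts by the dual automorphism. Then $H^1(A_i)\simeq D_i^\vee(-1)$, with $\gamma$ acting by its transpose. Therefore
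\[
\big(H^1(A_1)\otimes\dots\otimes H^1(A_n)\big)^G\simeq Q^\vee(-n).
\]

Let $Y$ be the $(2n-2)$-th power of an ordinary elliptic curve. Embed $G$ in $Y(k)$ and let it act by translations. Then $X=(A_1\times\dots\times A_n\times Y)/G$ is a free quotient of an abelian variety. By Proposition~\ref{prop:quotient}, the crystal $Q^\vee(-n)$ is a summand of $H^n(X)$. Since $\calT_{n-1}$ is closed under summands, twists and duals, Proposition~\ref{prop:Q} gives $H^n(X)\notin\calT_{n-1}$.

To lower the dimension we use the weak Lefschetz theorem \cite{Be}. It states that restriction to a smooth hypersurface section $X'$ of sufficiently large degree is an isomorphism on $H^i_{\crys}(-/W)$ for $i<\dim X'$. Taking such sections repeatedly, we reach a variety of dimension $n+1$ with the same $H^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Algebraic cycles have classes in integral crystalline cohomology \cite{Gros}. So correspondences with coefficients in $\Z$ or $\Z_p$ induce morphisms between the crystals $H^i(-)$, suitably twisted. If the motive of $X$ lies in the subcategory generated by abelian varieties and varieties of dimension at most $d$, it follows that $H^i(X)\in\calT_d$ for all $i$. Theorem~\ref{thm:A} with $n=d+1$ gives an $X$ for which this fails.
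\end{proof}

\section{The case of surfaces}\label{sec:surfaces}

In this section we prove Theorem~\ref{thm:D} by an explicit computation, valid for all $p$.

\subsection{Construction of the surface}\

Let $E$ be a supersingular elliptic curve and $J=E^2$. Choose a basis $x_0,x_1$ of $H^1(E)$ with $Fx_0=x_1$ and $Fx_1=-px_0$. Denote its copies on the three factors of $J\times E$ by $x_0,x_1$, by $y_0,y_1$ and by $u_0,u_1$. Put $D'=H^1(J)$.

Choose $\omega\in k$ with $\omega^{p+1}=-1$, and then $\alpha,\beta\in k$ with
\begin{equation}\label{eq:ab}
\alpha-\alpha^{p^2}=1,\qquad \beta-\beta^{p^2}=\omega.
\end{equation}
In $H^1(J\times E)_K$, define
\[
u=u_0+p^{-1}\big([\alpha]x_1+[\beta]y_1\big),\qquad U=Wu\oplus Wu_1,\qquad D=D'\oplus U.
\]
The operators $F$ and $pF^{-1}$ send $u$ into $\pm u_1+D'$, and they send $u_1$ to $\mp pu_0\in D$. So $D$ is a Dieudonn\'e module. It contains $D'\oplus p\langle u_0,u_1\rangle_W\simeq H^1(J\times E)$, and this inclusion comes from a purely inseparable isogeny $A\to J\times E$ with $H^1(A)=D$.

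Let $\varphi:A\to J$ be the composite with the projection. It has connected fibres. It is smooth, because $D'/pD'\to D/pD$ is injective and hence so is the pull-back of invariant differentials. Let $\Theta$ be the product principal polarisation of $J$. Choose $m\ge3$ prime to $p$ and a smooth curve $C\in|m\Theta|$. Then
\[
X=\varphi^{-1}(C)
\]
is a connected smooth surface in $A$.

There is an isogeny $J\times E\to A$ whose composite with $A\to J\times E$ is multiplication by some $p^s$. The preimage of $X$ under it is $[p^s]^{-1}(C)\times E$. So $X$ has a finite cover by a product of two smooth curves.

Up to a unit, the class of $C$ is $\vartheta=x_0\wedge x_1+y_0\wedge y_1$. Hence the restriction map $\bigwedge^2D'\to H^2(C)$ sends $x_0\wedge x_1$ and $y_0\wedge y_1$ to the same generator $f$, and it kills every $x_i\wedge y_j$. Let $I$ be its kernel, and consider the crystal $M=(\bigwedge^2D)/I$.

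\begin{lemma}\label{lem:summand}
The crystal $M$ is a direct summand of $H^2(X)$.
\end{lemma}

\begin{proof}
The restriction map $\bigwedge^2D\to H^2(X)$ kills $I$, so it factors through $M$. The cup product on $X$ pulls back to a unit multiple of the pairing $(z,z')\mapsto z\wedge z'\wedge\vartheta\in\bigwedge^6D$. As a $W$-module,
\[
M=Wf\oplus(D'\otimes U)\oplus\textstyle\bigwedge^2U.
\]
The two outer summands are isotropic, are paired perfectly with each other, and are orthogonal to the middle one. On the middle summand, the pairing is up to sign the tensor product of two perfect alternating forms. So the pairing on $M$ is perfect. This means that the composite $M\to H^2(X)\to M^\vee(-2)$ is an isomorphism of crystals.
\end{proof}

\subsection{Four consecutive lattices}\

The lattice below is analogous to the twisted K3 crystals of Bragg and Lieblich \cite{BL}, with two Hodge slopes equal to zero instead of one.

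\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\Phi=p^{-1}F$. In $M_K$, consider
\[
\xi=(x_0\wedge u_0,\ y_0\wedge u_0),\qquad \eta=p^{-1}(x_1\wedge u_1,\ y_1\wedge u_1),\qquad g=p^{-1}f,\qquad h=u_0\wedge u_1.
\]
The operator $\Phi$ exchanges $\xi_i$ and $\eta_i$, and it fixes $g$ and $h$. Let $\Lambda$ be the $W$-span of these six vectors.

The lattice $M$ is spanned by $f$, $D'\wedge u$, $D'\wedge u_1$ and $u\wedge u_1$. Expanding these, we find that the crystal $M$ is the direct sum of $\langle x_0\wedge u_1,x_1\wedge u_0,y_0\wedge u_1,y_1\wedge u_0\rangle_W$ and
\[
L=p\Lambda+\big\langle\, \xi_1+[\alpha]g,\ \ \xi_2+[\beta]g,\ \ h+[\alpha]\eta_1+[\beta]\eta_2\,\big\rangle_W.
\]
By Lemma~\ref{lem:summand}, it suffices to show that $L$ is not of abelian type.

Write $v_j=(\alpha^{p^j},\beta^{p^j})$ and $V_j=\Phi^jL/p\Lambda$. Using the dot product of pairs, we have
\[
V_j=\begin{cases}
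\{s\cdot\xi+(s\cdot v_j)g+z(h+v_j\cdot\eta):s\in k^2,\ z\in k\}&\text{if $j$ is even},\\
\{s\cdot\eta+(s\cdot v_j)g+z(h+v_j\cdot\xi):s\in k^2,\ z\in k\}&\text{if $j$ is odd}.
\end{cases}
\]
We use $(s,z)$ as coordinates on $V_0$. For odd $j$, comparing coefficients shows that $V_0\cap V_j$ is the line spanned by $(v_j,1)$.

By \eqref{eq:ab} we have $v_0-v_2=(1,\omega)\ne0$. So $V_0\cap V_2$ is the line defined by $z=0$ and $s\cdot(1,\omega)=0$. Since $v_1-v_3=(1,\omega^p)$ and $1+\omega^{p+1}=0$, this line is spanned by
\[
(v_1-v_3,0)=(v_1,1)-(v_3,1).
\]
Thus $V_0\cap V_1$, $V_0\cap V_2$ and $V_0\cap V_3$ are three distinct lines in one plane.

In particular $p\Lambda=L\cap\Phi L\cap\Phi^2L$. We may therefore apply Lemma~\ref{lem:lines} with $P=L$ and $P'=p\Lambda$, and we see that $(L,FL,F^2L,F^3L)$ is not diagonal. By Proposition~\ref{prop:necessary}(1) with $j=2$, the crystal $L$ is not of abelian type.
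\end{proof}

\end{document}
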